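\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Entropy power and log-supermodularity]{The Entropy Power Inequality for Log-Supermodular Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Shannon's entropy power inequality $N(X+Y)\geq N(X)+N(Y)$ holds for every pair of real random variables whose joint law is log-supermodular, that is, totally positive of order two. Under this hypothesis the inequality was known only with conditional entropies on the right. Under standard finiteness assumptions, equality holds only for independent Gaussians. The hypothesis is also necessary: a smooth positive density satisfies the inequality after every reweighting of its two variables separately only if it is log-supermodular. The proof constructs a coordinate complementary to the sum by convex minimization. The same construction extends the hyperplane case of the Zamir--Feder inequality to log-submodular densities in every dimension, and gives entropy power inequalities for any number of positively dependent summands.
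\end{abstract}

\maketitle

\section{Introduction}

We show that, for two real summands, the independence assumption in Shannon's entropy power inequality can be replaced by the positive dependence condition behind the FKG and Ahlswede--Daykin inequalities. The conclusion is unchanged.

To be precise, write $H$ for Shannon entropy and $N(X)=e^{2H(X)}$ for the entropy power of a real random variable. The inequality of Shannon and Stam \cite{Sha48,Sta59} says that $N(X+Y)\geq N(X)+N(Y)$ when $X$ and $Y$ are independent. A joint density $p$ is log-supermodular, or TP$_2$, when
\begin{equation}\label{eq:tp2}
p(x,y')\,p(x',y)\leq p(x,y)\,p(x',y')\qquad\text{for } x<x',\ y<y'.
\end{equation}
As an application of their study of four-function theorems, Madiman, Melbourne and Roberto \cite[Corollary~5.3]{MMRa}, \cite[Theorem~1.1]{MMRb} showed that \eqref{eq:tp2} implies
\begin{equation}\label{eq:conditional}
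N(X+Y)\geq N(X\mid Y)+N(Y\mid X).
\end{equation}
The right side of \eqref{eq:conditional} equals $e^{-2I(X;Y)}(N(X)+N(Y))$, where $I$ is mutual information, so the bound degenerates as the dependence grows. Our main result removes this factor.

\begin{thm}\label{thm:main}
Let $X,Y$ be real random variables with a log-supermodular joint law, and suppose that the entropies of $X$, $Y$ and $X+Y$ exist. Then
\begin{equation}\label{eq:epi}
N(X+Y)\geq N(X)+N(Y).
\end{equation}
If $(X,Y)$ has a log-supermodular density, finite second moments and finite marginal entropies, then equality holds if and only if $X$ and $Y$ are independent and Gaussian.
\end{thm}

The inequality needs neither moments nor a joint density; see Definition~\ref{def:lsm}. It applies to the independent coupling and to the monotone optimal transport coupling. It also applies to the entropic transport plans $f(x)g(y)e^{-c(x-y)}$ with a convex cost $c$, and to any prior together with an observation having monotone likelihood ratio.

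Theorem~\ref{thm:main} is sharp even under very strong dependence. Let $K$ be uniform on $\{1,\dots,M\}$, and put $X=K+\sigma G_1$ and $Y=K+\sigma G_2$ with independent standard Gaussians $G_1,G_2$. This pair is log-supermodular. As $\sigma\to0$, both sides of \eqref{eq:epi} are asymptotic to $4\pi e\sigma^2M^2$, while the right side of \eqref{eq:conditional} is asymptotic to $4\pi e\sigma^2$.

Conditioning on separate noisy observations of $X$ and of $Y$ multiplies the joint density by a product $f(x)g(y)$. If one wants \eqref{eq:epi} to survive this operation, then \eqref{eq:tp2} is exactly the right hypothesis.

\begin{thm}\label{thm:converse}
Let $p$ be a positive $C^2$ density on an open rectangle $I\times J$. Then $p$ is log-supermodular if and only if \eqref{eq:epi} holds for every probability density of the form $f(x)g(y)p(x,y)$, where $f,g\geq0$ are bounded and compactly supported in $I$ and $J$.
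\end{thm}

Entropy inequalities for dependent summands go back to Carlen and Soffer \cite{CS91}. Takano \cite{Tak96} obtained \eqref{eq:epi} under a weak dependence condition on the score functions of Gaussian perturbations of $(X,Y)$, imposed at every noise level. Johnson \cite{Joh04} introduced the conditional form \eqref{eq:conditional}, and Rioul \cite{Rio11} gave a common generalization of their criteria. Hao and Jog \cite{HJ18} treated vectors invariant under sign changes. The paper \cite{MMRb} also has an inequality with marginal entropies, up to a factor given by an integral of Fisher informations.

The usual route to \eqref{eq:epi} integrates Stam's Fisher information inequality along the heat flow. That route is closed here, because Stam's inequality is false under \eqref{eq:tp2}. For instance, a standard Gaussian vector conditioned on $\{xy\geq0\}$ is log-supermodular with standard Gaussian marginals. The density of its sum vanishes linearly at the origin, and so has infinite Fisher information.

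We instead complete $X+Y$ to a system of coordinates $(X+Y,W)$, with $W$ increasing in $X$ and decreasing in $Y$. For independent Gaussians the right $W$ is a weighted difference. In general we choose it to minimize
\[
\tfrac12\E W^2-(1-\lambda)\,\E\log\partial_xW-\lambda\,\E\log(-\partial_yW).
\]
The Euler--Lagrange equation splits $W$ into two terms, one for each variable, and \eqref{eq:tp2} forces these terms to be positively correlated. We carry this out on a finite grid, where it comes down to one inequality for each square and no regularity theory is needed.

The construction works in every dimension. If $X$ has a log-\emph{sub}modular density on $\R^n$ and $\Pi_a$ is the orthogonal projection along a unit vector $a$ with positive entries, it gives
\begin{equation}\label{eq:hyperplane}
e^{2H(\Pi_aX)}\geq\sum_{k=1}^n a_k^2\,e^{2H(X_{-k})},
\end{equation}
where $X_{-k}$ omits the $k$-th coordinate (Theorem~\ref{thm:hyperplane}). For independent coordinates this is the codimension one case of the Zamir--Feder inequality \cite{ZF93}.

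We also obtain two inequalities for $n$ summands. The first (Theorem~\ref{thm:chain}) holds for log-supermodular vectors and strengthens, term by term, the scalar case of the conditional inequality of \cite{MMRb}. The second (Theorem~\ref{thm:factor}) is $N(\sum X_k)\geq e^{-1}\sum N(X_k)$, for summands that depend monotonically on one latent variable. We do not prove $N(\sum X_k)\geq\sum N(X_k)$ for general log-supermodular vectors when $n\geq3$.

The paper is arranged as follows. Section~\ref{sec:def} fixes conventions. Section~\ref{sec:epi} states the existence of $W$ and deduces \eqref{eq:epi}, and Section~\ref{sec:var} constructs $W$. Section~\ref{sec:eq} treats the equality case and Theorem~\ref{thm:converse}. Section~\ref{sec:many} contains the results for more than two variables.

\section{Definitions}\label{sec:def}

We write $x\wedge y$ and $x\vee y$ for the coordinatewise minimum and maximum. A box is a product of intervals.

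\begin{defn}\label{def:lsm}
A nonnegative function $p$ on a box is \emph{log-supermodular} if $p(x)p(y)\leq p(x\wedge y)p(x\vee y)$ for all $x,y$ in the box, and \emph{log-submodular} if the reverse inequality always holds. A probability measure $\mu$ on $\R^2$ is log-supermodular if
\[
\mu(I\times J')\,\mu(I'\times J)\leq\mu(I\times J)\,\mu(I'\times J')
\]
for all intervals $I<I'$ and $J<J'$. Here $I<I'$ means that $x<x'$ for all $x\in I$, $x'\in I'$.
\end{defn}

Integrating \eqref{eq:tp2} shows that a log-supermodular density on $\R^2$ defines a log-supermodular measure. The monotone coupling is also log-supermodular, since one factor on the left vanishes. A probability density is called \emph{regular} if it is continuous and strictly positive on a compact box, and zero outside it.

\begin{defn}
If a random vector $\xi$ has density $f$, then $H(\xi)=-\int f\log f$, and the entropy \emph{exists} when this integral is well defined in $[-\infty,\infty]$. If $\xi$ has no density, its entropy exists and is $-\infty$. For real $\xi$ we put $N(\xi)=e^{2H(\xi)}$ and $N(\xi\mid\zeta)=e^{2H(\xi\mid\zeta)}$, where $H(\xi\mid\zeta)=H(\xi,\zeta)-H(\zeta)$.
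\end{defn}

Let $\Phi$ be the standard Gaussian distribution function and $h_\gamma=\frac12\log(2\pi e)$ the standard Gaussian entropy. Recall that $N(\xi)\leq2\pi e\Var\xi$. We write $h_2(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

\begin{defn}
For $X$ with a density on $\R^n$, let $F_k(x)=\PP(X_k\leq x_k\mid X_{-k}=x_{-k})$. The $k$-th \emph{normal score} of $X$ is $T_k=\Phi^{-1}\circ F_k$.
\end{defn}

Conditionally on $X_{-k}$, the variable $T_k(X)$ is standard Gaussian. We often suppress the argument $X$ in expectations and norms.

Two elementary formulas will be used repeatedly. Let $X$ have a regular density on $Q$, and let $\Xi\colon Q\to\R^n$ be injective and Lipschitz with $|\det D\Xi|$ bounded away from zero. By the area formula $\Xi(X)$ has a bounded, compactly supported density, and
\begin{equation}\label{eq:cov}
H(\Xi(X))=H(X)+\E\log|\det D\Xi(X)|.
\end{equation}
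Also, for real $c_1,\dots,c_n$,
\begin{equation}\label{eq:gibbs}
\tfrac12\log\sum_k e^{2c_k}=\max_\lambda\sum_k\lambda_k\left(c_k-\tfrac12\log\lambda_k\right).
\end{equation}
The maximum is over positive probability vectors, and is attained at $\lambda_k\propto e^{2c_k}$.

\begin{lem}\label{lem:approx}
Let $\xi$ be a random vector whose entropy exists.
\begin{enumerate}
\item Let $E_R$ be increasing events with $\PP(E_R)\to1$, on each of which $\xi$ is bounded. Then the entropy of the law of $\xi$ given $E_R$ tends to $H(\xi)$.
\item If $\E|\xi|^2<\infty$ and $G$ is an independent standard Gaussian vector, then $H(\xi+tG)\to H(\xi)$ as $t\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the law of $\xi$ charges a null set, so does the conditional law for large $R$. Otherwise the densities $f_R$ of $\PP(\{\xi\in\cdot\}\cap E_R)$ increase almost everywhere to the density of $\xi$. We have
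\[
-s\log s=\bigl(s+s\log^+(1/s)\bigr)-\bigl(s+s\log^+s\bigr),
\]
and both brackets are nonnegative and increasing in $s$. Monotone convergence gives $-\int f_R\log f_R\to H(\xi)$. The normalizing constants tend to one.

(2) Adding an independent vector does not decrease entropy. In the other direction, relative entropy with respect to the standard Gaussian is weakly lower semicontinuous and the second moments converge. Hence $\limsup H(\xi+tG)\leq H(\xi)$.
\end{proof}

\section{The entropy power inequality for log-supermodular pairs}\label{sec:epi}

Everything rests on the next statement, whose proof is given in Section~\ref{sec:var}. Call a function on a compact box \emph{admissible} if it is Lipschitz and all its partial derivatives are almost everywhere at least some positive constant. Such a function is strictly increasing in each variable.

\begin{thm}\label{thm:W}
Let $X$ have a regular log-submodular density on a box in $\R^n$, with normal scores $T_1,\dots,T_n$. Let $\lambda$ be a positive probability vector, and set
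\[
\Delta=\frac1{2n}\Bigl(\Bigl\|\sum_k\sqrt{\lambda_k}\,T_k\Bigr\|_2-1\Bigr)_+^2 .
\]
For every $\eta>0$ there is an admissible $W$ with $\E W^2\leq1$ and
\begin{equation}\label{eq:W}
\sum_k\lambda_k\,\E\log\partial_kW\geq h_\gamma+\sum_k\lambda_k\left(\tfrac12\log\lambda_k-H(X_k\mid X_{-k})\right)+\Delta-\eta .
\end{equation}
\end{thm}

The nonnegative term $\Delta$ is needed only for the equality case.

In the plane, reflecting one coordinate exchanges log-supermodularity and log-submodularity. If $(X,Y)$ has normal scores $U,V$, then $(X,-Y)$ has normal scores $U,-V$. For $\lambda\in(0,1)$ put
\[
\Delta_\lambda(X,Y)=\tfrac14\bigl(\|\sqrt{1-\lambda}\,U-\sqrt\lambda\,V\|_2-1\bigr)_+^2 .
\]
Applying Theorem~\ref{thm:W} to $(X,-Y)$ with weights $(1-\lambda,\lambda)$ gives the following.

\begin{cor}\label{cor:W}
Let $(X,Y)$ have a regular log-supermodular density, and let $\lambda\in(0,1)$ and $\eta>0$. There is a function $W$ such that $(x,y)\mapsto W(x,-y)$ is admissible, $\E W^2\leq1$, and
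\begin{multline*}
(1-\lambda)\,\E\log\partial_xW+\lambda\,\E\log|\partial_yW|\\
\geq h_\gamma-\tfrac12h_2(\lambda)-(1-\lambda)H(X\mid Y)-\lambda H(Y\mid X)+\Delta_\lambda(X,Y)-\eta .
\end{multline*}
\end{cor}

The function $W$ was chosen without reference to the sum. In the regular case it therefore gives an inequality for every increasing function of $(X,Y)$.

\begin{thm}\label{thm:nonlinear}
Let $(X,Y)$ have a regular log-supermodular density on a rectangle $Q$. Let $\Theta\in C^1(Q)$ have $\partial_x\Theta>0$ and $\partial_y\Theta>0$ on $Q$. Then for $\lambda\in(0,1)$,
\begin{equation}\label{eq:nonlinear}
\begin{split}
H(\Theta(X,Y))\geq{}&\lambda\bigl(H(X)+\E\log\partial_x\Theta\bigr)+(1-\lambda)\bigl(H(Y)+\E\log\partial_y\Theta\bigr)\\
&+\tfrac12h_2(\lambda)+\Delta_\lambda(X,Y).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:nonlinear-N}
N(\Theta(X,Y))\geq e^{2\E\log\partial_x\Theta}N(X)+e^{2\E\log\partial_y\Theta}N(Y).
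\end{equation}
\end{thm}

\begin{proof}
Take $W$ from Corollary~\ref{cor:W}. The map $\Xi=(\Theta,W)$ is injective. Indeed, $\Theta$ separates two distinct points that are comparable in the coordinatewise order, and $W$ separates two that are not. Its Jacobian satisfies
\[
|\det D\Xi|=\partial_x\Theta\,|\partial_yW|+\partial_y\Theta\,\partial_xW
\geq\left(\frac{\partial_x\Theta\,|\partial_yW|}{\lambda}\right)^{\lambda}\left(\frac{\partial_y\Theta\,\partial_xW}{1-\lambda}\right)^{1-\lambda}.
\]
Since $\E W^2\leq1$, subadditivity gives $H(\Theta,W)\leq H(\Theta)+h_\gamma$. By \eqref{eq:cov} and Corollary~\ref{cor:W},
\begin{align*}
H(\Theta)\geq{}&H(X,Y)-(1-\lambda)H(X\mid Y)-\lambda H(Y\mid X)\\
&+\lambda\,\E\log\partial_x\Theta+(1-\lambda)\,\E\log\partial_y\Theta+\tfrac12h_2(\lambda)+\Delta_\lambda(X,Y)-\eta .
\end{align*}
The first line on the right equals $\lambda H(X)+(1-\lambda)H(Y)$. Letting $\eta\to0$ proves \eqref{eq:nonlinear}, and \eqref{eq:nonlinear-N} follows from \eqref{eq:gibbs}.
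\end{proof}

\begin{rem}
For independent variables, Rioul \cite{Rio17} also concludes with a change of variables and concavity of the logarithm. His complementary coordinate is a weighted difference of the two normal scores. The new ingredient here is a replacement for that difference under dependence.
\end{rem}

It remains to dispense with regularity.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Suppose first that the law $\mu$ of $(X,Y)$ has finite second moments. Let $g_t$ be the centered Gaussian density of variance $t^2$. The pair $(X+tG_1,Y+tG_2)$ has the smooth positive density
\[
q_t(x,y)=\int g_t(x-u)\,g_t(y-v)\,d\mu(u,v).
\]
This density is log-supermodular, by the classical composition argument \cite{KR80}. In detail, round both coordinates down to $2^{-j}\mathbb Z$. This replaces $\mu$ by an array with nonnegative $2\times2$ minors. The kernel $g_t(x-u)$ also has nonnegative $2\times2$ minors, so by Cauchy--Binet the corresponding density satisfies \eqref{eq:tp2}. These densities converge pointwise to $q_t$ as $j\to\infty$.

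The normalized restriction of $q_t$ to $[-R,R]^2$ is regular and log-supermodular. It satisfies \eqref{eq:epi}, by \eqref{eq:nonlinear-N} with $\Theta=x+y$. Let $R\to\infty$ and then $t\downarrow0$. By Lemma~\ref{lem:approx} all three entropies converge, so \eqref{eq:epi} holds for $\mu$.

For general $\mu$, the law conditioned on $[-R,R]^2$ is log-supermodular with bounded support, and so satisfies \eqref{eq:epi}. Lemma~\ref{lem:approx}(1) finishes the proof.
\end{proof}

\section{A variational construction of the complementary coordinate}\label{sec:var}

We prove Theorem~\ref{thm:W} by solving a finite problem and interpolating. Let $L=\{0,\dots,m\}^n$ and $L_k=\{x\in L:x_k<m\}$. For $F\colon L\to\R$ and $x\in L_k$ write $D_kF(x)=F(x+e_k)-F(x)$. Given a probability mass function $p>0$ on $L$, let $\langle F,G\rangle=\sum_LFGp$, with norm $\|\cdot\|$.

\begin{lem}\label{lem:lattice}
Suppose that $p$ is log-submodular on $L$ and that $\lambda$ is a positive probability vector. There are functions $Z_1,\dots,Z_n$ on $L$ whose sum $W$ has $D_kW>0$ on $L_k$ for each $k$, and such that
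\begin{equation}\label{eq:Z}
\langle Z_k,F\rangle=\lambda_k\sum_{x\in L_k}p(x)\,\frac{D_kF(x)}{D_kW(x)}\qquad\text{for all }F\colon L\to\R .
\end{equation}
Moreover $\|W\|^2\leq1$ and $\|Z_k\|^2\leq\lambda_k$.
\end{lem}

\begin{proof}
On the nonempty open cone where every $D_kW$ is positive, consider
\[
\mathcal J(W)=\tfrac12\|W\|^2-\sum_k\lambda_k\sum_{x\in L_k}p(x)\log D_kW(x).
\]
This tends to $+\infty$ as $\|W\|\to\infty$ and at the boundary of the cone, so it has a minimizer $W$. Set $u_k=\lambda_k/D_kW$ and $j_k=p\,u_k$ on $L_k$, extend $j_k$ by zero to $\mathbb Z^n$, and define
\[
Z_k(x)=\frac{j_k(x-e_k)-j_k(x)}{p(x)},\qquad x\in L.
\]
Summation by parts gives \eqref{eq:Z}. The vanishing of the derivative of $\mathcal J$ at $W$ then says that $W=\sum_kZ_k$. Taking $F=W$ in \eqref{eq:Z} gives
\begin{equation}\label{eq:ZW}
\langle Z_k,W\rangle=\lambda_k\sum_{x\in L_k}p(x)\leq\lambda_k ,
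\end{equation}
and summing over $k$ gives $\|W\|^2\leq1$.

The main point is that
\begin{equation}\label{eq:positive}
\langle Z_k,Z_l\rangle\geq0\qquad\text{for }k\neq l .
\end{equation}
Together with \eqref{eq:ZW}, this yields $\|Z_k\|^2\leq\langle Z_k,W\rangle\leq\lambda_k$.

To prove \eqref{eq:positive}, expand
\[
\langle Z_k,Z_l\rangle=\sum_{x\in L}\frac{\bigl(j_k(x-e_k)-j_k(x)\bigr)\bigl(j_l(x-e_l)-j_l(x)\bigr)}{p(x)} .
\]
Each nonzero product comes from an edge in direction $k$ and an edge in direction $l$ that meet at $x$. Such a pair spans exactly one unit square of $L$, so we may group the products by squares. For the square with lowest corner $y$, put
\[
u=u_k(y),\quad u'=u_k(y+e_l),\quad v=u_l(y),\quad v'=u_l(y+e_k).
\]
Its corners $y$, $y+e_k$, $y+e_l$, $y+e_k+e_l$ contribute, in this order,
\[
p(y)\,uv-p(y)\,uv'-p(y)\,u'v+\frac{p(y+e_k)\,p(y+e_l)}{p(y+e_k+e_l)}\,u'v' .
\]
By log-submodularity the last coefficient is at least $p(y)$. Since $u'v'>0$, the contribution of the square is at least
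\[
p(y)\,(u'-u)(v'-v).
\]
Finally,
\[
D_kW(y+e_l)-D_kW(y)=D_lW(y+e_k)-D_lW(y),
\]
since both sides are the mixed second difference of $W$ on the square. As $u_k$ and $u_l$ are decreasing functions of $D_kW$ and $D_lW$, the differences $u'-u$ and $v'-v$ have the same sign. Every square therefore contributes a nonnegative amount.
\end{proof}

\begin{rem}
The regrouping by squares is a discrete Bochner identity, in the spirit of \cite{BCDP06}. Its formal continuous version, with $Z_k=-\partial_k(pu_k)/p$ and $u_k=\lambda_k/\partial_kW$, is
\[
\E Z_kZ_l=\E\left[\frac{\lambda_k\lambda_l\,(\partial_{kl}W)^2}{(\partial_kW)^2(\partial_lW)^2}-u_ku_l\,\partial_{kl}\log p\right].
\]
For a general vector field the first term would be $\partial_lu_k\,\partial_ku_l$, which has no sign. The variational choice turns it into a square. We do not use this formal identity.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
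Increasing affine changes of the coordinates leave $\Delta$ and each sum $\E\log\partial_kW+H(X_k\mid X_{-k})$ unchanged. We may thus assume that the density $p$ lives on $Q=[0,1]^n$.

\emph{Bounded test functions.} For $0<\delta<1/2$ set
\[
T_k^\delta=\Phi^{-1}\bigl(\delta+(1-2\delta)F_k\bigr).
\]
The derivative $\partial_kF_k$ is the conditional density of $X_k$ given $X_{-k}$. Hence $T_k^\delta$ and $\partial_kT_k^\delta$ are continuous on $Q$, and $\partial_kT_k^\delta>0$. We have $|T_k^\delta|<|T_k|$ almost surely, so $\|T_k^\delta\|_2<1$, and $T_k^\delta\to T_k$ in $L^2$ as $\delta\to0$. By the chain rule,
\begin{equation}\label{eq:logT}
\E\log\partial_kT_k^\delta=\log(1-2\delta)-H(X_k\mid X_{-k})+\tfrac12\log(2\pi)+\tfrac12\E(T_k^\delta)^2 ,
\end{equation}
which tends to $h_\gamma-H(X_k\mid X_{-k})$ as $\delta\to0$. Fix $\delta$ for now. Below, $o(1)$ refers to $m\to\infty$.

\emph{The finite inequality.} Let $p_m$ be the probability mass function on $L$ proportional to $p(x/m)$. Take $W$ and $Z_k$ from Lemma~\ref{lem:lattice} for $p_m$, and put $t_k(x)=T_k^\delta(x/m)$. By convergence of Riemann sums, $\|t_k\|\leq1$ for large $m$. Define
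\[
\theta=\sum_k\sqrt{\lambda_k}\,\langle Z_k,t_k\rangle
=\sum_k\lambda_k\sum_{x\in L_k}p_m(x)\,\frac{\sqrt{\lambda_k}\,D_kt_k(x)}{D_kW(x)}>0 .
\]
The bounds $\|Z_k\|^2\leq\lambda_k$ give $\sum_k\|Z_k-\sqrt{\lambda_k}\,t_k\|^2\leq2-2\theta$. Since $\|\sum_kZ_k\|\leq1$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:theta}
\theta\leq1-\Delta_{m,\delta},\qquad
\Delta_{m,\delta}=\frac1{2n}\Bigl(\Bigl\|\sum_k\sqrt{\lambda_k}\,t_k\Bigr\|-1\Bigr)_+^2 .
\end{equation}
Note that $\Delta_{m,\delta}\to\Delta$ when $m\to\infty$ and then $\delta\to0$.

\emph{Interpolation.} For $z\in Q$ let
\[
\beta_x(z)=\prod_{i}(1-|mz_i-x_i|)_+,\qquad
\beta_{k,x}(z)=\mathbf 1_{\{x_k<mz_k<x_k+1\}}\prod_{i\neq k}(1-|mz_i-x_i|)_+ .
\]
The families $(\beta_x)_{x\in L}$ and $(\beta_{k,x})_{x\in L_k}$ each sum to one almost everywhere on $Q$, and each of their members has integral at most $m^{-n}$. The multilinear interpolant $\overline W=\sum_x W(x)\beta_x$ satisfies
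\[
\partial_k\overline W=\sum_{x\in L_k}m\,D_kW(x)\,\beta_{k,x}
\]
almost everywhere, so it is admissible. Convexity of $s^2$ and of $1/s$ gives
\[
\overline W^2\leq\sum_{x\in L}W(x)^2\beta_x,\qquad
\frac1{\partial_k\overline W}\leq\sum_{x\in L_k}\frac{\beta_{k,x}}{m\,D_kW(x)} .
\]
The functions $p$ and $\partial_kT_k^\delta$ are uniformly continuous and bounded below on $Q$. Hence, uniformly for $|z-x/m|_\infty\leq1/m$,
\[
p(z)=(1+o(1))\,m^np_m(x),\qquad \partial_kT_k^\delta(z)=(1+o(1))\,m\,D_kt_k(x).
\]
Integrating the preceding bounds and using \eqref{eq:theta}, we obtain
\[
\E\overline W^2\leq1+o(1),\qquad
\sum_k\lambda_k\,\E\,\frac{\sqrt{\lambda_k}\,\partial_kT_k^\delta}{\partial_k\overline W}\leq(1+o(1))\,\theta\leq1-\Delta_{m,\delta}+o(1).
\]
Since $\log s\leq s-1$, it follows that
\[
\sum_k\lambda_k\,\E\log\partial_k\overline W\geq\sum_k\lambda_k\left(\tfrac12\log\lambda_k+\E\log\partial_kT_k^\delta\right)+\Delta_{m,\delta}-o(1).
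\]
Dividing $\overline W$ by $\max(1,\|\overline W\|_2)$ changes the left side by $o(1)$. By \eqref{eq:logT}, choosing $\delta$ small and then $m$ large gives \eqref{eq:W}.
\end{proof}

\section{Equality and necessity}\label{sec:eq}

\subsection{The equality case}

The example in the introduction shows that neither correlation nor mutual information bounds the relative deficit in \eqref{eq:epi} from below. The normal scores do give such a bound. For $\lambda\in(0,1)$ write
\[
\mathcal D_\lambda(X,Y)=H(X+Y)-\lambda H(X)-(1-\lambda)H(Y)-\tfrac12h_2(\lambda).
\]

\begin{lem}\label{lem:deficit}
If $(X,Y)$ has a log-supermodular density $p$, finite second moments and finite marginal entropies, then $\mathcal D_\lambda(X,Y)\geq\Delta_\lambda(X,Y)$.
\end{lem}

\begin{proof}
The smoothing and truncation of Section~\ref{sec:epi} produce regular log-supermodular densities $p_j\to p$ in $L^1$ along which $\mathcal D_\lambda$ converges. They satisfy the claim by \eqref{eq:nonlinear}. Pass to a subsequence such that $p_j\to p$ almost everywhere, and in $L^1$ on almost every horizontal and vertical line. The normal scores $U_j,V_j$ of $p_j$ then converge to $U,V$ almost everywhere on $\{p>0\}$. Fatou's lemma, applied to $(\sqrt{1-\lambda}\,U_j-\sqrt\lambda\,V_j)^2p_j$, completes the proof.
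\end{proof}

\begin{proof}[Proof of the equality case in Theorem~\ref{thm:main}]
Independent Gaussians give equality. For the converse we use the classical equality case \cite{CS91}: independent variables with finite variances and entropies that attain equality in \eqref{eq:epi} are Gaussian. It thus suffices to prove independence.

Suppose that equality holds, and take $\lambda=N(X)/(N(X)+N(Y))$. Then $\mathcal D_\lambda=0$ by \eqref{eq:gibbs}, so $\Delta_\lambda=0$ by Lemma~\ref{lem:deficit}. As $U$ and $V$ have unit norm, this means that $\E UV\geq0$.

\emph{An independent block.} On $\mathcal X=\{x:0<p_X(x)<\infty\}$, let $k_x=p(x,\cdot)/p_X(x)$ be the conditional density of $Y$, and let $F(\cdot\mid x)$ be its distribution function. For $x<x'$ in $\mathcal X$,
\begin{equation}\label{eq:mlr}
F(y\mid x)-F(y\mid x')=\iint_{s\leq y<t}\bigl[k_x(s)k_{x'}(t)-k_{x'}(s)k_x(t)\bigr]\,ds\,dt ,
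\end{equation}
and the integrand is nonnegative by \eqref{eq:tp2}. Thus $V(x,y)$ is nonincreasing in $x$, whereas $U(x,y)$ is nondecreasing in $x$. Moreover, if $F(y\mid x)=F(y\mid x')\in(0,1)$, then the integrand vanishes almost everywhere. Integrating it in $t$, and separately in $s$, then shows that $k_x=k_{x'}$ in $L^1$.

Let $X'$ be a conditionally independent copy of $X$ given $Y$, and put $U'=U(X',Y)$, $V'=V(X',Y)$. Given $Y$, the variables $U,U'$ are independent standard Gaussians. Hence $U\neq U'$ almost surely, and
\[
\E(U-U')(V-V')=2\,\E UV\geq0 .
\]
The product on the left is nonpositive, so $V=V'$ almost surely. By the previous paragraph, $k_X=k_{X'}$ almost surely.

For almost every $y$, therefore, $k_x$ is almost surely constant under the law of $X$ given $Y=y$. Choose one such value $g$, and let $A=\{x\in\mathcal X:k_x=g\}$. This set has positive Lebesgue measure, so the event $E=\{X\in A\}$ has positive probability. Given $E$, the variables $X$ and $Y$ are independent. Since $\mathbf 1_A(X)=\mathbf 1_A(X')$ almost surely, we have $\PP(E\mid Y)\in\{0,1\}$. Thus $E=\{Y\in B\}$ almost surely, for some Borel set $B$.

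\emph{There is only one block.} Suppose that $\PP(E)<1$. Let $\mu_1,\mu_2$ be the laws of $(X,Y)$ given $E$ and given $E^c$. Their densities are multiples of $p\mathbf 1_{A\times B}$ and $p\mathbf 1_{A^c\times B^c}$, and are log-supermodular.

By \eqref{eq:tp2}, the $\mu_1\otimes\mu_2$-measure of the set of incomparable pairs of points is at most a constant times $\int_{A\times B^c}p\,\int_{A^c\times B}p=0$. That set is open, so every point in the support of $\mu_1$ is comparable with every point in the support of $\mu_2$. A line $x+y=s$ that meets both supports therefore meets each in a single point. It follows that the densities of $X+Y$ under $\mu_1$ and $\mu_2$ are mutually singular.

Each of $X$, $Y$ and $X+Y$ now determines $E$. Its entropy is thus $h_2(\PP(E))$ plus the average of its entropies under $\mu_1$ and $\mu_2$, which are finite. Consequently
\[
0=\mathcal D_\lambda(X,Y)=\PP(E)\,\mathcal D_\lambda(\mu_1)+\PP(E^c)\,\mathcal D_\lambda(\mu_2).
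\]
Both terms are nonnegative, so $\mathcal D_\lambda(\mu_1)=0$. By \eqref{eq:gibbs}, the product measure $\mu_1$ attains equality in \eqref{eq:epi}, and so is Gaussian. Its support is then the whole plane, which contradicts the comparability just proved. Hence $\PP(E)=1$.
\end{proof}

\subsection{Necessity of log-supermodularity}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Multiplication by $f(x)g(y)$ preserves \eqref{eq:tp2}, so one direction is Theorem~\ref{thm:main}.

Suppose that $p$ is not log-supermodular. Then $\partial_{xy}\log p=-c<0$ at some point, which we take to be the origin. Choose $r>0$ with $[-r,r]^2\subset I\times J$, and put
\[
\psi(x,y)=\log\frac{p(x,y)\,p(0,0)}{p(x,0)\,p(0,y)} .
\]
Then $|\psi(x,y)|\leq C|xy|$ on $[-r,r]^2$, and $\psi(x,y)=-(c+o(1))xy$ at the origin. Take
\[
f(x)\propto\frac{e^{-x^2/2\sigma^2}\,\mathbf 1_{\{|x|\leq r\}}}{p(x,0)},\qquad
g(y)\propto\frac{e^{-y^2/2\sigma^2}\,\mathbf 1_{\{|y|\leq r\}}}{p(0,y)} ,
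\]
and let $(\sigma X,\sigma Y)$ have density $fgp$. Relative to the standard Gaussian measure $\gamma_2$, the density of $(X,Y)$ is proportional to $e^{\psi(\sigma x,\sigma y)}\mathbf 1_{\{|x|,|y|\leq r/\sigma\}}$. By dominated convergence, this relative density equals
\[
1-c\sigma^2xy+o(\sigma^2)\qquad\text{in }L^2(\gamma_2),\quad\text{as }\sigma\to0 .
\]
Hence $\E X^2$ and $\E Y^2$ are $1+o(\sigma^2)$, and $\E XY=-c\sigma^2+o(\sigma^2)$. The relative entropy of each marginal with respect to the standard Gaussian is at most its $\chi^2$-divergence, which is $O(\sigma^4)$. So $H(X)$ and $H(Y)$ are $h_\gamma+o(\sigma^2)$. We conclude that
\[
N(X)+N(Y)=2\pi e\bigl(2+o(\sigma^2)\bigr),\qquad
N(X+Y)\leq2\pi e\bigl(2-2c\sigma^2+o(\sigma^2)\bigr),
\]
and \eqref{eq:epi} fails for small $\sigma$.
\end{proof}

\begin{rem}\label{rem:association}
Positive association, the conclusion of the FKG inequality, does not imply \eqref{eq:epi} even up to a constant. Let $B_1,\dots,B_m$ be independent fair bits, and set
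\[
X=\sum_{i=1}^m2^iB_i+\sigma G_1,\qquad Y=\sum_{i=1}^m(2^m-2^i)B_i+\sigma G_2 .
\]
These are nondecreasing functions of independent variables, hence associated. As $\sigma\to0$ we have $N(X)\sim2\pi e\sigma^24^m$, while $N(X+Y)\leq4\pi e\sigma^2(m+1)^2$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} does not extend verbatim to vector summands. In $\R^2$, take $X=(G_1,G_2)$ and $Y=(G_2+\sigma G_3,G_1+\sigma G_4)$. The joint density on $\R^4$ is log-supermodular. As $\sigma\to0$ the entropies of $X$ and $Y$ stay bounded, but $H(X+Y)\to-\infty$.
\end{rem}

\section{Connections with the Zamir--Feder inequality and longer sums}\label{sec:many}

\subsection{Hyperplane projections}

Zamir and Feder \cite{ZF93} showed that, among vectors with independent coordinates of prescribed entropies, Gaussians minimize the entropy of every linear image. For projections onto hyperplanes their inequality is \eqref{eq:hyperplane}. It persists under negative dependence.

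\begin{thm}\label{thm:hyperplane}
Let $X$ have a positive, continuous, log-submodular density on an open box in $\R^n$, possibly unbounded, where $n\geq2$. Let $a$ be a unit vector with positive entries, and let $\Pi_a$ be the orthogonal projection onto $a^\perp$. If the entropies in \eqref{eq:hyperplane} exist, then \eqref{eq:hyperplane} holds.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:approx}(1) we may assume that the density is regular. Let $\lambda$ be a positive probability vector and take $W$ from Theorem~\ref{thm:W}. The map $x\mapsto(\Pi_ax,W(x))$ is injective, because $W$ increases strictly in the direction $a$. Its Jacobian is
\[
\sum_ka_k\,\partial_kW\geq\prod_k\left(\frac{a_k\,\partial_kW}{\lambda_k}\right)^{\lambda_k}.
\]
Combining \eqref{eq:cov}, \eqref{eq:W} and the bound $H(\Pi_aX,W)\leq H(\Pi_aX)+h_\gamma$, and letting $\eta\to0$, we get
\[
H(\Pi_aX)\geq\sum_k\lambda_k\left(H(X_{-k})+\log a_k-\tfrac12\log\lambda_k\right).
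\]
Now apply \eqref{eq:gibbs}.
\end{proof}

Independent Gaussian coordinates give equality for every $a$. The theorem covers, for example, the densities $w(\sum_k x_k)\prod_kf_k(x_k)$ with $w$ log-concave and all factors positive and continuous.

\subsection{Sums of several variables}

Theorem~\ref{thm:main} cannot simply be iterated. In Remark~\ref{rem:association}, spreading the noise over the terms exhibits $X$ and $Y$ as sums of disjoint sets of coordinates of one log-supermodular vector. The nonlinear form \eqref{eq:nonlinear-N} can, however, be combined with a martingale decomposition.

\begin{thm}\label{thm:chain}
Let $(X_1,\dots,X_n)$, $n\geq2$, have a log-supermodular density, finite second moments and finite entropy. Then
\[
N(X_1+\dots+X_n)\geq N(X_1)+N(X_2)+\sum_{k=3}^nN(X_k\mid X_1,\dots,X_{k-1}).
\]
\end{thm}

For comparison, the lower bound obtained from \cite[Corollary~5.2]{MMRb} is $\sum_kN(X_k\mid X_{-k})$. We use three standard facts about a log-supermodular density \cite{KR80}: its marginals are log-supermodular, so are its convolutions with isotropic Gaussians (see also \cite[Theorem~4.2]{MMRa}), and nondecreasing functions have nonnegative covariance under it.

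\begin{proof}
All subvectors have finite entropy, by subadditivity and the moment assumption. By Gaussian smoothing, truncation and Lemma~\ref{lem:approx}, we may assume that the density $p$ is regular and smooth on its box. Then $S=\sum_kX_k$ has a continuous density. Let $F$ be its distribution function, and put
\[
\chi(s)=\Phi^{-1}\bigl(\delta+(1-2\delta)F(s)\bigr)+\delta s,\qquad \ell=\E\log\chi'(S).
\]
As $\delta\to0$ we have $\Var\chi(S)\to1$, and the computation in \eqref{eq:logT} gives $\liminf\ell\geq h_\gamma-H(S)$.

Write $X_{\leq k}=(X_1,\dots,X_k)$ and $\Theta_k=\E[\chi(S)\mid X_{\leq k}]$, a $C^1$ function of $k$ variables. For $i\leq k$, differentiation under the integral gives
\[
\partial_i\Theta_k=\E[\chi'(S)\mid X_{\leq k}]+\Cov\bigl(\chi(S),\partial_i\log p\mid X_{\leq k}\bigr).
\]
Both $\chi(S)$ and $\partial_i\log p$ are nondecreasing in $x_{k+1},\dots,x_n$, and the conditional density of these variables is log-supermodular. The covariance is therefore nonnegative. So $\partial_i\Theta_k>0$, and $\E\log\partial_i\Theta_k\geq\ell$ by Jensen's inequality. By \eqref{eq:nonlinear-N},
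\[
2\pi e\Var\Theta_2\geq N(\Theta_2)\geq e^{2\ell}\bigl(N(X_1)+N(X_2)\bigr).
\]
For $k\geq3$, a one-dimensional change of variables gives
\[
2\pi e\,\E(\Theta_k-\Theta_{k-1})^2\geq N(\Theta_k\mid X_{\leq k-1})\geq e^{2\ell}N(X_k\mid X_{\leq k-1}).
\]
The left sides add up to $2\pi e\Var\chi(S)$. Divide by $e^{2\ell}$ and let $\delta\to0$.
\end{proof}

When the dependence comes from one latent variable, all the conditioning can be removed at the price of an absolute constant. This covers mixtures of independent samples from families with monotone likelihood ratio, however strong the resulting dependence.

\begin{thm}\label{thm:factor}
Let $n\geq2$, and let $(X_0,X_1,\dots,X_n)$ have density $\prod_{k=1}^nq_k(x_k,x_0)$ on an open box, where each $q_k$ is positive, continuous and log-supermodular. Then, whenever the entropies exist,
\[
N(X_1+\dots+X_n)\geq\frac1e\sum_{k=1}^nN(X_k).
\]
\end{thm}

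\begin{proof}
Restriction to a compact box preserves the hypothesis, so by Lemma~\ref{lem:approx}(1) we may assume that the density is regular. Each pair $(X_k,X_0)$ then has a regular log-supermodular density. Let $\lambda$ be a positive probability vector, and let $W_k(x_k,x_0)$ be given by Corollary~\ref{cor:W} with parameter $\lambda_k$.

With $S=\sum_{k\geq1}x_k$, the map $\Xi=(S,W_1,\dots,W_n)$ is injective. Indeed, suppose two points have the same $W_1,\dots,W_n$. If they have the same $x_0$, they coincide. Otherwise the point with larger $x_0$ has every $x_k$ larger, and hence larger $S$. The Jacobian is
\[
|\det D\Xi|=\prod_k\partial_kW_k\cdot\sum_k\frac{|\partial_0W_k|}{\partial_kW_k}
\geq\prod_k(\partial_kW_k)^{1-\lambda_k}\left(\frac{|\partial_0W_k|}{\lambda_k}\right)^{\lambda_k}.
\]
We have $H(\Xi)\leq H(S)+nh_\gamma$. By conditional independence, the entropy of $(X_0,\dots,X_n)$ is $H(X_0)+\sum_kH(X_k\mid X_0)$. Using \eqref{eq:cov} and Corollary~\ref{cor:W}, and letting $\eta\to0$, we get
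\begin{align*}
H(S)&\geq\sum_k\lambda_k\bigl(H(X_0)+H(X_k\mid X_0)-H(X_0\mid X_k)-\log\lambda_k\bigr)-\tfrac12\sum_kh_2(\lambda_k)\\
&=\sum_k\lambda_k\left(H(X_k)-\tfrac12\log\lambda_k\right)+\tfrac12\sum_k(1-\lambda_k)\log(1-\lambda_k).
\end{align*}
Since $(1-s)\log(1-s)\geq-s$, the last term is at least $-\frac12$. The result follows from \eqref{eq:gibbs}.
\end{proof}

We have not been able to decide the following.

\medskip
\noindent\emph{Question.} Does $N(X_1+\dots+X_n)\geq\sum_kN(X_k)$ hold for every log-supermodular vector when $n\geq3$?

\end{document}
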